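\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\Lop}{\mathcal L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{Too many choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Points are added to a circle one at a time. When $n$ points are present, we sample $k_n$ uniform candidates and keep the one farthest from the existing points. For $k_n=2$ this process is due to Benjamini, and for $k_n$ proportional to $n$ it is Mitchell's best-candidate algorithm. We show that it has a phase transition at about $\log n$ choices. If $k_n=\lceil(\log n)^a\rceil$, the points are almost surely equidistributed when $a<1$. When $a>1$, their empirical measure fails to converge with positive probability. For Mitchell's algorithm it fails to converge almost surely.

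Above the threshold, the binary logarithms of the interval lengths freeze modulo one. Below it, we prove a Poincar\'e inequality for a tagged interval, with constant $k^{1+o(1)}$. The inequality holds from every initial state and does not require the interval distribution to converge.
\end{abstract}

\maketitle

\section{Introduction}

Start from finitely many distinct points on a circle of length one. When $n$ points are present, draw $k_n$ candidates independently and uniformly, keep the one whose distance to the existing points is largest, and throw the others away. We call this the \emph{farthest-point process}. For $k_n=1$ it is independent sampling. For $k_n=2$ it is the process of Benjamini that motivated the work of Maillard and Paquette \cite{MP16}, who expected it to be equidistributed. For $k_n$ proportional to $n$ it is the \emph{best-candidate algorithm} of Mitchell \cite{Mit91}, a standard way of producing evenly spread samples in computer graphics.

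One would guess that additional candidates can only make the points more even. At the macroscopic scale this is false. Too many choices destroy equidistribution, and the critical number of choices is $(\log n)^{1+o(1)}$.

\subsection*{Main result}

Throughout, $(k_n)$ is a nondecreasing sequence of positive integers, and the initial configuration is nonempty and otherwise arbitrary. Let $\pi_n$ be the empirical measure of the first $n$ points. The process is \emph{equidistributed} if $\pi_n$ converges weakly to Lebesgue measure.

\begin{theorem}\label{thm:main}
The farthest-point process has the following properties.
\begin{enumerate}[(i)]
\item If $k_n\le(\log n)\exp(-361\sqrt{\log\log n})$ for all large $n$, then it is almost surely equidistributed.
\item If $\sum_n 1/(nk_n)<\infty$, then with positive probability $\pi_n$ does not converge.
\item If $k_n/n$ is bounded away from $0$ and $\infty$, then almost surely $\pi_n$ does not converge.
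\end{enumerate}
\end{theorem}

In particular, for $k_n=\lceil(\log n)^a\rceil$, almost sure equidistribution holds for $a<1$ and fails for $a>1$. We can also describe how it fails. Let $I_n(x)$ be the interval between consecutive points that contains $x$ at time $n$, and write $\{\cdot\}$ for the fractional part.

\begin{theorem}\label{thm:freeze}
Assume $\sum_n1/(nk_n)<\infty$. Then the following holds almost surely. For almost every $x$, the number $\log_2|I_n(x)|$ converges in $\mathbb R/\mathbb Z$ to a limit $\theta(x)$. For all but countably many $s\in\mathbb R$, the probability measure with density proportional to $2^{\{s-\theta(x)\}}$ is a limit point of $(\pi_n)$. In particular, $\pi_n$ does not converge unless $\theta$ is constant almost everywhere.
\end{theorem}

\subsection*{Methodology}

We begin with a heuristic picture. With many choices, one of the longest intervals is cut close to its midpoint. An exact halving preserves the \emph{phase} $\log_2|I|$ modulo one. Two arcs with different phases have their intervals halved at different times, so the ratio of their densities oscillates. Equidistribution therefore relies on the small errors in the cuts. These errors are smaller when many intervals compete at nearly the same length, and the two effects cancel. During one doubling of $n$, the phase of a uniform location gains a variance of order $1/k$, whatever the distribution of lengths. The total variance is then of order $\sum_n1/(nk_n)$. A potential function makes the upper bound rigorous, and this leads to Theorem~\ref{thm:freeze}.

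Part (i) is harder. Variance that is produced on average need not mix all phases, and we have no limiting interval distribution around which to expand. We let the intervals evolve independently with the cutting rates that the process has actually produced, and we follow a tagged interval. Linearizing in this spirit is an idea of Junge \cite{Jun15}, developed with tagged fragments in \cite{MP20}. Those works use the limiting rates, whereas we work along the realized trajectory.

We then prove a Poincar\'e inequality (Proposition~\ref{prop:poincare}) by chaining along the axis of lengths, as in the classical path method \cite{DS91}. The obstacle is an almost empty range of lengths lying just above a heavily populated one, which acts as a bottleneck. The key observation is that in such a range, the \emph{excess} of an interval over the populated length is split almost uniformly. Following this uniform splitting for up to $4\log k$ generations shows that every bottleneck has been supplied with enough intervals.

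\subsection*{Discussion}

In the max-$k$ process of \cite{MP16}, one keeps the candidate in the longest interval, so the cut is uniform within that interval. Its interval distribution converges \cite{MP16}, and it is equidistributed, by \cite{Jun15} for $k=2$ and by \cite{MP20} for every fixed $k$. The limit $k=\infty$ is the Kakutani process, which is also equidistributed \cite{Loo77,vZ78}. These proofs use the uniformity of the cut.

In the farthest-point process, the limit $k=\infty$ is deterministic greedy packing. It is optimally quasi-uniform \cite{PZ21}, but it need not be equidistributed, as L\'opez Garc\'ia and Saff showed with dyadic examples \cite{LS10}. Theorem~\ref{thm:main} says how much randomness removes this dyadic obstruction. Bounded $k_n$, which includes Benjamini's case, is covered by a short separate argument. The substance of part (i) is the nearly optimal dependence on the number of choices.

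The general theme goes back to \cite{ABKU99}; see \cite{DFGR19} for rules designed to reduce discrepancy. A logarithmic number of choices also appears in distributed hash tables \cite{NW07,KM05}. There it serves to bound the ratio of the longest to the shortest arc, and the mechanism is different from ours.

\subsection*{Open questions}

Parts (i) and (ii) leave a gap of a factor $(\log n)^{o(1)}$. We conjecture that almost sure equidistribution is equivalent to $\sum_n1/(nk_n)=\infty$. In part (ii) we do not know whether the probability equals one; this would follow if $\theta$ were almost surely nonconstant. We do not treat higher dimensions, the rule that keeps the nearest candidate, or the convergence of the interval distribution for fixed $k$.

\subsection*{Overview of the article}

Section~\ref{sec:def} sets up the notation and the linear evolution. Section~\ref{sec:largest} bounds the largest interval. Section~\ref{sec:freeze} proves Theorem~\ref{thm:freeze} and parts (ii) and (iii) of Theorem~\ref{thm:main}. The Poincar\'e inequality is stated in Section~\ref{sec:passage} and proved in Section~\ref{sec:poincare}. Section~\ref{sec:proof} deduces part (i).

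\section{Definitions}\label{sec:def}

The letters $c,C$ denote positive constants that may change from line to line. Time $n$ is the moment at which $n$ points are present, and $\F_n$ is the history up to then. Let $M_n$ be the largest interval length at time $n$, and set
\[
V_n(y)=\sum_I(|I|-y)_+,
\]
the sum being over the intervals at time $n$. This is the measure of the set of locations at distance more than $y/2$ from all points. It is convex in $y$, nonincreasing in $y$ and in $n$, and at least $1-ny$.

The next point falls in an interval of length $L_n$, at distance $Y_n/2$ from the nearer endpoint. In general, a \emph{cut} $(L,y)$, where $0<y\le L$, replaces a parent of length $L$ by a \emph{small child} $y/2$ and a \emph{large child} $L-y/2$. Given $\F_n$, each interval $I$ is cut at $y\in(0,|I|)$ with density
\[
\varphi_n(y)=k_n(1-V_n(y))^{k_n-1}.
\]
In particular, $\Pr(V_n(Y_n)>v\mid\F_n)=(1-v)^{k_n}$. We use two elementary facts repeatedly:
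\begin{gather}
\text{a cut $(L,y)$ lowers $\textstyle\sum_I(|I|-u)_+$ by }\min\big(u,\,y/2,\,(L-u)_+\big),\label{eq:drop}\\
\text{at most $2/u$ steps have $Y_n\ge u$.}\label{eq:packing}
\end{gather}
The second holds because the points added at these steps are $u/2$-separated.

We next define the linear evolution. Let $\varphi_t(y)\ge0$, for $t\in[t_0,t_1]$, be bounded, piecewise constant in $t$, and continuous and nondecreasing in $y$. Let $\nu_{t_0}$ be a finite measure on $(0,\infty)$ with bounded support and $\int x\,d\nu_{t_0}=1$. Start a population of intervals with mean measure $\nu_{t_0}$. Independently of the others, an interval of length $x$ is cut at $y\in(0,x)$ at rate $\varphi_t(y)\,dy$. Its total rate is
\[
R_t(x)=\int_0^x\varphi_t(y)\,dy.
\]
We call the family $(\nu_t)$ of mean measures a \emph{flow}. When we speak of the number or the rate of intervals or cuts in a flow, we always mean the expected one. Put
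\[
U_t(y)=\int(x-y)_+\,\nu_t(dx),\qquad N_t(y)=\nu_t((y,\infty)),\qquad \rho_t(dx)=x\,\nu_t(dx).
\]

The probability measure $\rho_t$ is the law of the \emph{tagged length} $X_t$. This is the Markov chain that, at each cut, follows a child chosen with probability proportional to its length (see \cite{Ber06}). A \emph{harmonic function} is a family $f_t(x)=\E[f(X_{t_1})\mid X_t=x]$ with $0\le f\le1$. Then $f_t(X_t)$ is a martingale, so $\sigma_t=\Var f_t(X_t)$ is nondecreasing. For a set $B$ of lengths, let $\D(B)$ be the expected quadratic variation that this martingale accumulates while $X_{t-}\in B$. Thus $\D$ is a measure of total mass $\sigma_{t_1}-\sigma_{t_0}$.

\begin{lemma}\label{lem:tie}
Let $B\subset[u,u']$ and $t_0\le s\le s'\le t_1$.
\begin{enumerate}[(a)]
\item Let $p$ be the probability that an interval of length $u'$, alive at time $s$, is cut by time $s'$ at some $y\in[u/2,u]$. If $p>0$, there is $a\in[0,1]$ such that
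\[
\int_B(f_s-a)^2\,d\rho_s\le\frac{4u'}{up}\,\D(B).
\]
\item We have $\int_B(f_{s'}-f_s)^2\,d\rho_s\le\exp\big(\int_s^{s'}R_t(u')\,dt\big)\,\D(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be the minimum of $s'$ and the first jump time after $s$. Then
\[
\E\big[(f_\tau(X_\tau)-f_s(X_s))^2;\,X_s\in B\big]\le\D(B).
\]
Restricting to the event that there is no jump gives (b). For (a), let $Q(dt,dy)$ be the law of the cut in the definition of $p$, a measure of mass $p$. The rate $R_t$ increases with the length. So from any $x\in B$, the first jump goes to $y/2$ at time $t$ with probability at least $\frac{u}{4u'}Q(dt,dy)$. Apply Jensen's inequality with $a=p^{-1}\int f_t(y/2)\,Q(dt,dy)$.
\end{proof}

\section{Bounds for the largest interval}\label{sec:largest}

\begin{lemma}\label{lem:largest}
Let $k_n'=k_{\lceil n/4\rceil}$ and $r_n=k_n/k_n'$. Assume that $r_n\le\log n$ for large $n$. Then almost surely, for all large $n$,
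\[
V_n(20r_n/n)\le\frac1{k_n}\qquad\text{and}\qquad M_n\le\frac Cn\Big(r_n+\frac{\log n}{k'_n}\Big).
\]
\end{lemma}

\begin{proof}
Put $a=20r_n/n$. Each step $m\in[n/4,n/2)$ satisfies $V_m(Y_m)\le1/k_n$ with conditional probability at least $1/(2r_n)$. Outside an event of probability $e^{-cn/r_n}$, there are more than $n/(10r_n)=2/a$ such steps. By \eqref{eq:packing}, one of them has $Y_m<a$. Hence $V_m(a)\le1/k_n$ for all $m\ge n/2$.

On this event, $\varphi_m(y)\ge k_n'/e$ for $y\ge a$ and $m\in[n/2,n)$. Let $\ell=2a+40\log n/(nk_n')$. At each of these steps, an empty arc of length $\ell$ receives a point in its middle half with probability at least $k_n'\ell/6$. So it stays empty with probability at most $n^{-3}$. Cover the circle by at most $n$ such arcs. The Borel--Cantelli lemma gives $M_n\le2\ell$ for large $n$.
\end{proof}

\section{Freezing of the phases}\label{sec:freeze}

In this section we assume $\sum_n1/(nk_n)<\infty$. Since $(k_n)$ is monotone, this implies $\log n=o(k_n)$. Define the \emph{cost} of a cut, and the total cost from time $N$ on, by
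\[
\gamma(L,y)=y(1-y/L)^2,\qquad S_N=\sum_{n\ge N}\gamma(L_n,Y_n).
\]

\begin{lemma}\label{lem:cost}
If $k_N\ge4$, then
\[
\E[S_N\mid\F_N]\le C\Big(\frac{\log(2NM_N)}{k_N}+\sum_{n\ge N}\frac1{nk_n}\Big).
\]
\end{lemma}

\begin{proof}
Fix $n\ge N$, condition on $\F_n$, and drop the index $n$. Define $b<a$ by $V(b)=2/k$ and $V(a)=1/k$. Put $h=a-b$ and
\[
\Delta_n=\int_b^\infty\big(V_n(u)-V_{n+1}(u)\big)\frac{du}u.
\]
We claim that $\E\gamma(L,Y)\le C\,\E\Delta_n$. We split the cuts into three kinds.

If $Y\ge b$, then \eqref{eq:drop} gives
\[
\Delta_n\ge\frac1L\int_Y^L\min(Y/2,L-u)\,du\ge\frac1L\int_Y^L\frac{Y(L-u)}{2L}\,du=\frac{\gamma(L,Y)}4.
\]

For the other cuts write $y=b-sh$ with $s>0$. By convexity $kV(y)\ge2+s$, and we have $\varphi(y)\le ke^{-kV(y)/2}$. Suppose $L>a$. For $y'\in[b,b+h/2]$ we have $\gamma(L,y)\le(2+2s)^2\gamma(L,y')$ and $\varphi(y')\ge k/10$. Integrating over $s$ shows that these cuts contribute at most $C\,\E[\gamma(L,Y);Y\ge b]$.

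Finally, suppose $L\le a$. Then $\gamma(L,y)\le(L-y)(a-y)/a$, so these cuts contribute at most
\[
\int_0^b kV(y)e^{-kV(y)/2}\,\frac{a-y}a\,dy\le\frac{Ch^2}a.
\]
On the other hand, $Y>a$ with probability at least $1/2$. In that case \eqref{eq:drop} gives $\Delta_n\ge a^{-1}\int_{a-h/2}^a(a-u)\,du=h^2/(8a)$. This proves the claim.

It remains to bound $\sum_{n\ge N}\Delta_n$. A given $u$ contributes only if $u\le M_N$, and only at times $n$ with $V_n(u)\le2/k_n$. Such times satisfy $n\ge1/(2u)$, because $V_n(u)\ge1-nu$. The corresponding decrements of $V_n(u)$ therefore add up to at most $2/k_{n(u)}$, where $n(u)=\max(N,\lceil1/(2u)\rceil)$. Integrating against $du/u$ over $(0,M_N]$ gives the result.
\end{proof}

Let $\omega=2\pi/\log2$, and set
\[
\zeta_n(x)=|I_n(x)|^{\ii\omega},\qquad Z_n=\int\zeta_n(x)\,dx.
\]

\begin{lemma}\label{lem:phase}
Almost surely, $\zeta_n$ converges almost everywhere to a function $e^{2\pi\ii\theta}$. The limit $Z_\infty=\lim Z_n$ satisfies $|Z_\infty-Z_n|\le CS_n$ for all $n$.
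\end{lemma}

\begin{proof}
Fix a realization with finite total cost. Regard $(\zeta_n)$ as a process on the circle, adapted to the successive partitions. Put $p=Y_n/(2L_n)\in(0,1/2]$. The conditional mean of $\zeta_{n+1}-\zeta_n$ has $L^1$ norm
\[
L_n\big|p^{1+\ii\omega}+(1-p)^{1+\ii\omega}-1\big|,
\]
and the squared $L^2$ norm of $\zeta_{n+1}-\zeta_n$ is
\[
L_n\big(p|p^{\ii\omega}-1|^2+(1-p)|(1-p)^{\ii\omega}-1|^2\big).
\]
In both expressions, the factor after $L_n$ is $O(p)$ near $0$ and vanishes to second order at $1/2$, because $2^{\ii\omega}=1$. Both are therefore at most $CL_np(1-2p)^2\le C\gamma(L_n,Y_n)$. So $\zeta_n$ is the sum of an $L^2$-bounded martingale and a series that converges absolutely in $L^1$. Only the series affects $Z_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freeze}]
The first statement is Lemma~\ref{lem:phase}. Call step $m$ \emph{bad} if $V_m(Y_m)>k_m^{-1/2}$. This has conditional probability at most $e^{-\sqrt{k_m}}\to0$, so almost surely the bad steps have density zero.

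Let $s$ be such that $\theta\ne s$ modulo one almost everywhere. Put $u_j=2^{s-j}$, fix $N$ with $k_N\ge4$, and let $n_j$ be the first $n\ge N$ with $V_n(u_j)\le k_n^{-1/2}$. Then $n_j\ge1/(2u_j)$. Every step in $[N,n_j)$ that is not bad has $Y_m>u_j$. By \eqref{eq:packing}, it follows that $n_j\le(2+o(1))/u_j$. It also follows that only $o(1/u_j)$ intervals at time $n_j$ are shorter than $u_j/2$. For each $\eta>0$, the intervals longer than $(1+\eta)u_j$ have total length at most $(1+1/\eta)V_{n_j}(u_j)\to0$.

Thus $\log_2(u_j/|I_{n_j}(x)|)$ lies in $[-o(1),1]$ outside a set of measure $o(1)$. Modulo one it converges to $s-\theta(x)\neq0$, so it converges in measure to $\{s-\theta(x)\}$. The function $u_j/|I_{n_j}|$ is at most $2$ outside the short intervals, and its integral over them is $o(1)$. Hence it converges in $L^1$ to $2^{\{s-\theta\}}$. It gives the same mass $u_j$ to every interval, and $M_{n_j}\to0$. So $\pi_{n_j}$ converges to the stated measure.

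If $\theta$ is not constant, choose admissible $s<s'<s+1$ such that $\theta$ lies in each of the arcs $(s,s')$ and $(s',s+1)$ on a set of positive measure. Then $\{s'-\theta\}-\{s-\theta\}$ is not constant, so the two limit points differ.
\end{proof}

The function $\theta$ is nonconstant if and only if $|Z_\infty|<1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
For all large $N$, some configuration of $N$ points containing the initial one has $|Z_N|<1/2$. Indeed, for a small $\ell$, cover about half of the circle by intervals of length $\ell$ and about half by intervals of length $\sqrt2\,\ell$, and put all surplus points in a tiny arc. The condition $|Z_N|<1/2$ is open, and the added points have a joint density that is positive almost everywhere. Hence $\Pr(|Z_N|<1/2)>0$. By Lemmas~\ref{lem:cost} and~\ref{lem:phase}, for large $N$ we have $\Pr(|Z_\infty-Z_N|<1/2\mid\F_N)\ge1/2$, whatever the configuration at time $N$. So $\Pr(|Z_\infty|<1)>0$.
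\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Constants may now depend on the bounds for $k_n/n$. Lemma~\ref{lem:cost} gives $\E S_n\le C\log n/n$. Let
\[
G_n=\{mM_m\le C_1\text{ and }S_m\le m^{-2/3}\text{ for all }m\ge n\}.
\]
By Lemma~\ref{lem:largest} and by Markov's inequality along powers of two, these events increase to an event of probability one, for a suitable $C_1$. Hence $\Pr(G_n\mid\F_n)\to1$ almost surely.

Fix a large even integer $A$, let $n$ be large, and condition on $\F_n$. Write $Z_n=|Z_n|z$ with $|z|=1$, and choose $u\in[1/(8n),1/(4n))$ with $u^{\ii\omega}=-z$. Call a length $x$ \emph{opposite} if it lies in $[u,1.1u]$ or in $[u/2,0.55u]$. Opposite lengths satisfy $\operatorname{Re}(x^{\ii\omega}\bar z)\le0$.

Let $\tau$ be the first time at which $V_\tau(u)\le Au$. Then $\tau>n$, and $\tau\le9C_1n$ on $G_n$. By \eqref{eq:drop}, $V_m(u)\ge Au/2$ for $\tau\le m<\tau+A/2$. At each of these times there are two possibilities. If no interval is longer than $1.1u$, the intervals of opposite length have total length at least $Au/2$. Otherwise $Y_m\in[u,1.1u]$ with conditional probability at least $0.1uk_m(1-Au)^{k_m-1}$. When $\tau\le9C_1n$, this is bounded below in terms of $A$. If $A/2$ such cuts occur in a row, their small children are opposite and have total length at least $Au/4$.

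So there is $p=p(A)>0$ such that, with conditional probability at least $p-o(1)$, we reach a stopping time $m\ge n$ with
\[
\operatorname{Re}(Z_m\bar z)\le1-\frac A{32n}\qquad\text{and}\qquad mM_m\le C_1.
\]
Given this, Lemmas~\ref{lem:cost} and~\ref{lem:phase} yield $|Z_\infty-Z_m|\le C_2/n$ with probability at least $1/2$, where $C_2$ does not depend on $A$. Taking $A\ge32(C_2+1)$, we obtain $\operatorname{Re}(Z_\infty\bar z)\le1-1/n$.

On $G_n\cap\{|Z_\infty|=1\}$, however, $|Z_\infty-z|\le2|Z_\infty-Z_n|\le Cn^{-2/3}$. There $\operatorname{Re}(Z_\infty\bar z)\ge1-Cn^{-4/3}$, so the two events are disjoint. We conclude that $\liminf_n\Pr(|Z_\infty|<1\mid\F_n)\ge p/2$ almost surely. By L\'evy's zero--one law, $|Z_\infty|<1$ almost surely.
\end{proof}

\section{Properties of the passage times}\label{sec:passage}

This section and the next concern flows only. The integer $k$ is larger than an absolute constant, all constants are absolute, and
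\[
\lambda=(\log k)^2,\qquad\kappa=\exp\big(30\sqrt{\log k}\big).
\]
Thus $\kappa$ eventually exceeds every power of $\lambda$, and $\kappa=k^{o(1)}$.

\begin{definition}
A \emph{$k$-flow} is a flow on $[t_0,t_1]=[k^{-5},k]$ with $N_{t_0}(0)\le2t_0$ and $\varphi_t(y)=k(1-V_t(y))^{k-1}$, for some functions $V_t$ with values in $[0,1]$ such that $|V_t-U_t|\le k^{-2}$.
\end{definition}

\begin{proposition}\label{prop:poincare}
Every harmonic function of a $k$-flow satisfies
\[
\sigma_{t_0}\le k\kappa^{12}(\sigma_{t_1}-\sigma_{t_0})+C/\lambda.
\]
\end{proposition}

The proof occupies the next section. Here we fix a $k$-flow and study how its cuts sweep down the axis of lengths.

For $v\in[0,1]$ we have $e^{-kv}(1-kv^2)\le(1-v)^{k-1}\le e^{-(k-1)v}$. Hence $\varphi_t=ke^{-kU_t}+O(e^{-kU_t/2})$, and in particular
\begin{equation}\label{eq:phi}
ke^{-kU_t}-C\le\varphi_t\le\min\big(k,\,2ke^{-kU_t/2}\big).
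\end{equation}
Since $\partial_yU_t=-N_t$, cuts with $y>u$ occur at rate
\begin{equation}\label{eq:rate}
\int_u^\infty\varphi_tN_t\,dy=(1+O(1/k))\big(1-e^{-kU_t(u)}\big)\ge\tfrac12\min(1,kU_t(u)).
\end{equation}
The total rate of cuts is $1+O(1/k)\le2$, so $N_t(0)\le2t$.

The function $U_t(u)$ is continuous and nonincreasing in $t$. Define the \emph{passage times}
\[
T_\alpha(u)=\inf\{t:U_t(u)\le\alpha/k\}\wedge t_1,\qquad T(u)=T_1(u).
\]
They are nonincreasing in $\alpha$ and in $u$. They will only be evaluated at lengths in $[k^{-1/2},k^4]$, and we assume this in the statements below. In this range,
\begin{equation}\label{eq:T}
\frac1{4u}\le T_\lambda(u)\le T(u)\le\frac9u.
\end{equation}
The lower bound follows from $U_t(u)\ge1-2tu$. For the upper bound, note that a cut with $y>u$ raises $N_t(u/2)$ by one, while any other cut lowers it by at most one. By \eqref{eq:rate}, before time $T(u)$ this count grows at rate at least $1-2/e-o(1)>1/4$. It never exceeds $2/u$, so $T(u)\le t_0+8/u$.

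\begin{lemma}\label{lem:passage}
Let $0<g\le u$.
\begin{enumerate}[(a)]
\item For $0<\alpha\le1$ and $\beta>0$, we have $T_\alpha(u+g)-T_\beta(u)\le4\beta/(\alpha kg)$.
\item At most $1/(ku)$ cuts with $y\le u$ occur before $T_\lambda(u)$, and $\int_{t_0}^{T_\lambda(u)}R_t(u)\,dt\le1/k$.
\item At most $9\lambda/(kg)$ cuts with $L\ge u+g$ have $y\le u$ or occur after $T_\lambda(u)$.
\item We have $\int_{t_0}^{T(u)}R_t(u)\,dt\le64$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Between the two times, cuts with $y>u+g$ occur at rate at least $\alpha/2$. Each lowers $U_t(u)$ by at least $g/2$, and the total decrease is at most $\beta/k$.

(b) By \eqref{eq:phi}, before $T_\lambda(u)$ these cuts occur at rate at most $4e^{-\lambda/2}$, and $R_t(u)\le2kue^{-\lambda/2}$. Now use \eqref{eq:T}.

(c) Since $\varphi_t$ is nondecreasing, at least half of the cuts of a given length $L$ at a given time have $y\ge L/2$. When $L\ge u+g$, each of those lowers $U_t(u)$ by at least $g/4$. So at most $8\lambda/(kg)$ cuts with $L\ge u+g$ occur after $T_\lambda(u)$. Add the bound from (b).

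(d) Let $t<T(u)$, and write $U=U_t(u)\ge1/k$ and $N=N_t(u)$. By convexity, $U_t(y)\ge U+N(u-y)$ for all $y$. With \eqref{eq:phi}, this gives
\[
R_t(u)\le4ke^{-kU/2}\min(u,U/N).
\]
It also gives $U_t(u+U/(2N))\ge1/(2k)$. By \eqref{eq:rate} and \eqref{eq:drop}, it follows that $-\partial_tU\ge\frac18\min(u,U/N)$. Hence $R_t(u)\le32ke^{-kU/2}(-\partial_tU)$, and we integrate in $t$.
\end{proof}

Let $N^*(y)=N_{T(y)}(y)$ be the number of intervals longer than $y$ that remain at the passage time of $y$. When this number is large, many cuts are made at $y$. When it is small, the passage is fast.

\begin{lemma}\label{lem:thick}
The following hold.
\begin{enumerate}[(a)]
\item $N^*(y)\ge1/(200ky)$.
\item The cuts made before time $T(3y/4)$ have density at least $kN^*(y)^2/27$ at $y$.
\item Let $\eta\ge\max(N^*(y),1/(ky))$, let $0\le H\le1/(4k\eta)$, and let $0<\delta\le1$. Then
\[
T_\delta(y)-T_\lambda(y+H)\le C(\lambda+\delta^{-2})\eta.
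\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=T(y)$ and $N=N^*(y)$. Then $U_t(y')\ge1/k+N(y-y')$ for all $y'$.

(a) If the bound fails, then $U_t(100y)>1/(2k)$. Lemma~\ref{lem:passage}(a) and \eqref{eq:T} give
\[
t\le T_{1/2}(100y)\le T(50y)+\frac C{ky}<\frac1{4y},
\]
which contradicts \eqref{eq:T}.

(b) A cut lowers $N_t(y)$ by at most $1$ and $U_t(3y/4)$ by at most $3y/4$. The total rate is at most $2$. So for $0\le s<N/6$ we have $N_{t+s}(y)\ge2N/3$ and $U_{t+s}(3y/4)>1/k$. Also $\varphi_{t+s}(y)\ge k/3$. Integrate $\varphi_{t+s}(y)N_{t+s}(y)$ over these $s$.

(c) We have $t\le T_{1/3}(y+1/(2k\eta))$. By Lemma~\ref{lem:passage}(a), $t-T_\lambda(y+H)\le C\lambda\eta$. Next, the total length of the intervals longer than $y$ does not increase. So for $s\ge t$ we have $yN_s(y)\le yN+1/k\le2y\eta$. With $g=\delta/(4k\eta)$, this gives $U_s(y)\le U_s(y+g)+\delta/(2k)$. Hence
\[
T_\delta(y)\le\max\big(t,T_{\delta/2}(y+g)\big)\le t+C\eta/\delta^2,
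\]
again by Lemma~\ref{lem:passage}(a).
\end{proof}

\section{Proof of the Poincar\'e inequality}\label{sec:poincare}

For $x\in[1/(2\lambda),2]$, define the \emph{local scale}
\[
w(x)=\sup\big\{d\le x/100:\ d\,\big(T(x-d)-T(x+d)\big)\le1/k\big\}.
\]
If $d$ is admissible for $x$ and $|x-x'|<d$, then $d-|x-x'|$ is admissible for $x'$. So $w$ is $1$-Lipschitz. By \eqref{eq:T}, $w(x)\ge x/(10k)$.

Lemma~\ref{lem:tie} will control a harmonic function on cells of width comparable to $w$. To chain these estimates, we need each cell to contain enough intervals. We find them by tracing their ancestors.

\subsection*{The ancestors of a cell}

Fix $x$ and write $w=w(x)$. The ancestors $j$ generations back have lengths near $b_j=2^jx$. Put $\delta=\kappa^{-1/4}$, and for $j\ge1$ set
\[
g_j=e^j\kappa w,\qquad H_j=\kappa g_j,\qquad\eta_j=\frac1{k\kappa^2g_j},\qquad d_j=2^j\lambda^3w,\qquad\tau_j=\frac{2^{-j}}{20kw}.
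\]
The factor $e^j$ is matched to uniform splitting, in which the logarithm of a length decreases by one per generation on average. We record that
\begin{equation}\label{eq:scales}
d_j\le\delta g_j,\qquad kg_j\tau_j\ge\kappa/20,\qquad kH_j\eta_j=1/\kappa,\qquad\eta_j\le20\kappa^{-3}\tau_j.
\end{equation}
Let $J$ be the first $j\ge1$ with $\kappa^2g_j>b_j/2$. Since $w\ge x/(10k)$, we have $J\le4\log k$ and $b_J\le2k^{2.8}$.

Define the test sets
\[
A_1=[b_1-w/25,\,b_1-w/50],\qquad A_j=[b_j+g_j,\,b_j+1.1g_j]\quad(j\ge2).
\]
Call generation $j$ \emph{thick} if $N^*\ge\eta_j/800$ everywhere on $A_j$. Generation $J$ is thick by Lemma~\ref{lem:thick}(a), since $\eta_J<2/(kb_J)$ and $A_J\subset(0,2b_J]$. Let $i=i(x)\le J$ be the first thick generation, and put
\[
W(x)=(e/2)^{i}\,w.
\]
The definition of $J$ gives $W(x)\le C$.

We first show that the cuts are held up for a long time near each $b_j$.

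\begin{lemma}\label{lem:heavy}
For $1\le j<J$, we have $T_\lambda(b_j-d_j)-T(b_j+d_j)\ge\tau_j$.
\end{lemma}

\begin{proof}
As $J\ge2$, we have $w\le x/\kappa^3$. The definition of $w$ then gives
\[
T(x-2w)-T(x+2w)\ge\frac1{2kw}.
\]
For $j\ge0$, let $E_j$ be the interval with centre $b_j$ and radius $2^j(j+2)\lambda^2w$. Let $P_j$ be the total number of cuts with $L\in E_j$.

Between the two times above, cuts with $y>x-2w$ occur at rate at least $1/2$. By Lemma~\ref{lem:passage}(c), at most $9/(\lambda kw)$ of them have $L\ge x+2w+\lambda^2w$. Hence $P_0\ge1/(5kw)$.

Write $E_j=[\alpha,\beta]$ and $g=2^j\lambda^2w$, so that $E_{j+1}=[2\alpha-2g,2\beta+2g]$. We count the cuts that have a child in $E_j$ and a parent outside $E_{j+1}$. If $L>2\beta+2g$, then $y\le2\beta$, and Lemma~\ref{lem:passage}(c) bounds their number by $C\lambda/(kg)$. Otherwise $2\alpha-L\in[2g,\alpha]$ and $L-y/2\ge\alpha$. When $2\alpha-L\in[s,1.1s]$, put $u=2\alpha-1.2s$. Then $y\le u$ and $L\ge u+0.1s$, so there are at most $C\lambda/(ks)$ such cuts. Summing over a geometric sequence of values $s\in[2g,\alpha]$ gives $C\lambda/(kg)$ again.

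Every interval that is cut was present initially or was born later. Therefore
\[
P_j\le2t_0+2P_{j+1}+\frac{C\,2^{-j}}{\lambda kw}.
\]
Since $J=o(\lambda)$ and $2^Jt_0\le k^{-2}$, induction gives $P_j\ge2^{-j}/(6kw)$ for $j<J$.

Among the cuts counted by $P_j$, at most $C\lambda/(kg)$ occur after $T_\lambda(\alpha-g)$, or before $T_\lambda(\beta)$, or between $T_\lambda(\beta)$ and $T(\beta+g)$. This follows from parts (c), (b) and (a) of Lemma~\ref{lem:passage}, respectively. The others, at least $2^{-j}/(10kw)$ in number, occur between $T(\beta+g)$ and $T_\lambda(\alpha-g)$. The total rate of cuts is at most $2$, and $[\alpha-g,\beta+g]\subset[b_j-d_j,b_j+d_j]$. The lemma follows.
\end{proof}

In a generation that is not thick, the cuts reach $b_j$ quickly and then wait there. An interval somewhat longer than $b_j$ is therefore cut almost uniformly above $b_j$.

\begin{lemma}\label{lem:free}
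Let $1\le j<i$. There is $y_j\in A_j$ such that
\begin{equation}\label{eq:fast}
T_\delta(y_j)-T_\lambda(b_j+H_j)\le C\kappa^{1/2}\eta_j.
\end{equation}
Moreover, let $1.2g_j\le h\le H_j$, and consider an interval of length $b_j+h$ born by time $T(1.4b_j)$. For $y\in(y_j,b_j+h)$, it is cut at $y$ by time $T(1.4b_{j-1})$ with probability density at least $(1-C\delta)/h$.
\end{lemma}

\begin{proof}
Choose $y_j\in A_j$ with $N^*(y_j)\le\eta_j$. Since $j<J$, we have $\eta_j\ge1/(ky_j)$. Also $b_j+H_j-y_j\le1/(4k\eta_j)$. So \eqref{eq:fast} follows from Lemma~\ref{lem:thick}(c).

Put $s_0=T_\lambda(b_j+H_j)$, $s_1=T_\delta(y_j)$ and $s_2=s_0+\tau_j$. By \eqref{eq:fast}, \eqref{eq:scales} and Lemma~\ref{lem:heavy},
\[
s_0\le s_1\le s_2\le T_\lambda(b_j-d_j)\le T(1.4b_{j-1}).
\]
The interval is born by time $s_1$. By Lemma~\ref{lem:passage}(b), its integrated rate before $s_0$ is at most $1/k$. The same bound holds for its integrated rate of cuts with $y\le b_j-d_j$ before $s_2$. The remaining cuts have rate at most $r=k(h+d_j)$. After time $s_1$, \eqref{eq:phi} gives $\varphi_t(y)\ge k(1-2\delta)$ for $y\ge y_j$. The density in question is therefore at least
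\[
\int_{s_1}^{s_2}k(1-2\delta)e^{-2/k-r(t-s_0)}\,dt
=\frac{(1-2\delta)e^{-2/k}}{h+d_j}\Big(e^{-r(s_1-s_0)}-e^{-r\tau_j}\Big).
\]
By \eqref{eq:fast} and \eqref{eq:scales}, we have $r(s_1-s_0)\le C\kappa^{-1/2}$, $r\tau_j\ge\kappa/20$ and $d_j\le\delta h$.
\end{proof}

\begin{lemma}\label{lem:supply}
At least $c/(k\kappa^{10}W(x))$ intervals with length in $(x-w/50,x]$ are born by time $T(1.4x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:thick}(b), at least $ck\eta_i^2|A_i|$ cuts with $y\in A_i$ occur by time $T(1.4b_{i-1})$. If $i=1$, this number is $c/(k\kappa^6w)$, and the small children of these cuts suffice.

Let $i\ge2$. Describe a length $b_j+h$ in generation $j$ by the ratio $r=h/g_j$. The small children of the cuts above give at least $c/(k\kappa^4g_i)$ intervals in generation $i-1$, with $r\in[1.35,1.5]$. We follow their descendants down to generation $1$.

A cut of $b_j+h$ at $y=b_j+v$ has children $b_{j-1}+v/2$ and $b_{j-1}+h-v/2$. Let $\chi$ be uniform on $(0,1)$, and suppose that $2\le j<i$ and $r\in[1.3,\kappa]$. By Lemma~\ref{lem:free}, the mean measure of the ratios of the children born by time $T(1.4b_{j-1})$ is at least $2(1-C\delta)$ times the law of $er\chi$, restricted to the event
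\[
0.55/r<\chi<1-0.55/r.
\]
So consider $i-2$ steps of the multiplicative random walk $r\mapsto er\chi$. We claim that, with probability at least $\kappa^{-3}/2$, it respects these restrictions and stays in $[1.3,\kappa]$.

Let $m=\lceil\log\kappa\rceil$. In the first $\min(m,i-2)$ steps, require $\chi\in[0.45,0.55]$. This is allowed for $r\ge1.3$, and it has probability at least $10^{-m}\ge\kappa^{-3}$. Each such step raises $\log r$ by an amount in $[0.2,0.41]$. If steps remain, then at this point $\log r\in[0.2m,0.41(m+1)]$.

There are at most $4\log k$ remaining increments $\log(e\chi)$, and they have mean $0$ and variance $1$. By Kolmogorov's inequality, their partial sums stay within $m/10$ of zero with probability at least $1-400(\log k)/m^2\ge5/9$. In that case $r$ stays in $[\kappa^{0.1},\kappa]$. With probability $1-o(1)$, all the remaining values of $\chi$ lie in $(\kappa^{-0.1},1-\kappa^{-0.1})$. This proves the claim.

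Since $(1-C\delta)^i=1-o(1)$, the number of intervals in generation $1$ that have $r\in[1.3,\kappa]$ and are born by time $T(1.4b_1)$ is at least
\[
\frac{c\,2^i}{k\kappa^7g_i}=\frac c{k\kappa^8W(x)}.
\]
By Lemma~\ref{lem:free} with $j=1$, each of them is cut at some $y\in(b_1-w/50,b_1)$ by time $T(1.4x)$ with probability at least $cw/H_1\ge c\kappa^{-2}$. The small children of these cuts lie in $(x-w/100,x)$.
\end{proof}

\subsection*{Chaining}

A cell with a large value of $W$ may be poorly supplied. The next lemma shows that such cells are rare, because each one needs a long range of lengths above it in which the cuts are never held up.

\begin{lemma}\label{lem:sum}
Let $x_0>x_1>\dots>x_p$ be points of $[1/(2\lambda),2]$ with $x_{l+1}=x_l-w(x_l)/50$. Then $\sum_lW(x_l)\le C\lambda\kappa$.
\end{lemma}

\begin{proof}
Sort the points into classes by the value $i$ of $i(x)$ and by the dyadic range $[w_0,2w_0)$ that contains $w(x)$. There are at most $C\lambda$ classes. Fix one, and put $W_0=(e/2)^iw_0\le C$.

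We claim that no two members $x<x'$ satisfy $8\kappa w_0\le x'-x\le W_0$. Suppose they do, which forces $i\ge3$. We mark the quantities attached to $x'$ by a prime. The intervals $[2g_j/2^j,H_j/2^{j+1}]$, for $2\le j<i$, cover $[8\kappa w_0,W_0]$. So $2g_j\le b_j'-b_j\le H_j/2$ for one such $j$. Then
\[
[b_j'-d_j',\,b_j'+d_j']\subset[y_j,\,b_j+H_j].
\]
Lemma~\ref{lem:heavy} for $x'$ and \eqref{eq:fast} for $x$ now give $\tau_j/2\le\tau_j'\le C\kappa^{1/2}\eta_j$. This contradicts \eqref{eq:scales}.

Members of the class are $w_0/50$-separated. By the claim, an interval of length $W_0$ contains at most $C\kappa$ of them. So the class has at most $C\kappa/W_0$ members, and it contributes at most $C\kappa$ to the sum.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poincare}]
Write $D=\sigma_{t_1}-\sigma_{t_0}$. At most $24$ cuts occur before time $T(3/4)\le12$. By Lemma~\ref{lem:thick}(b), there is therefore $x_0\in[1,2]$ with $N^*(x_0)\le Ck^{-1/2}$. Define $x_{l+1}=x_l-w(x_l)/50$, and let $p$ be the first index with $x_p\le1/\lambda$. Put
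\[
s_l=T(x_l),\qquad C_l=(x_{l+1},x_l],\qquad B_l=C_l\cup C_{l+1}.
\]
The cells $C_0,\dots,C_{p-1}$ carry all but $C/\lambda$ of the mass of $\rho_{s_0}$, because
\[
\rho_{s_0}((x_0,\infty))=\frac1k+x_0N^*(x_0)\qquad\text{and}\qquad\rho_{s_0}((0,1/\lambda])\le\frac{2s_0}\lambda.
\]

Fix $l<p$ and write $w=w(x_l)$. The Lipschitz property gives $|B_l|\le w/24$. Consider an interval of length $x_l$ that is alive at time $s_l$. By the definition of $w$, we have $T(x_l-w/2)-s_l\le2/(kw)$. After time $T(x_l-w/2)$, the interval is cut at rate at least $kw/6$. Its mean remaining lifetime, truncated at $t_1$, is thus at most $8/(kw)$.

It follows that the interval is cut at some $y\in B_l$ with probability at most $1/3$, and that it survives to time $t_1=k$ with probability $o(1)$. Since $\varphi_t$ is nondecreasing, it is cut at some $y\in[x_{l+2}/2,x_{l+2}]$ with probability at least $0.3$. Lemma~\ref{lem:tie}(a) provides $a_l\in[0,1]$ with
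\begin{equation}\label{eq:local}
\int_{B_l}(f_{s_l}-a_l)^2\,d\rho_{s_l}\le C\D(B_l).
\end{equation}
For every $s\le s_l$, Lemma~\ref{lem:passage}(d) and Lemma~\ref{lem:tie}(b) give
\begin{equation}\label{eq:survive}
\rho_s\le e^{64}\rho_{s_l}\ \text{ on }C_l,\qquad\int_{C_l}(f_{s_l}-f_s)^2\,d\rho_s\le e^{64}\D(C_l).
\end{equation}
Combining \eqref{eq:local} and \eqref{eq:survive}, we get
\begin{equation}\label{eq:earlier}
\int_{C_l}(f_s-a_l)^2\,d\rho_s\le C\D(B_l)\qquad(s\le s_l).
\end{equation}

Now let $l+1<p$ and $m_l=\rho_{s_l}(C_{l+1})$. We use \eqref{eq:local}, together with \eqref{eq:earlier} for the cell $C_{l+1}$ at time $s_l$. This gives
\[
m_l(a_l-a_{l+1})^2\le C\D(B_l)+C\D(B_{l+1}).
\]
Since $T(1.4x_{l+1})\le s_l$, Lemma~\ref{lem:supply} and Lemma~\ref{lem:passage}(d) give
\[
m_l\ge\frac c{\lambda k\kappa^{10}W(x_{l+1})}.
\]
Each length lies in at most two of the sets $B_l$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:sum} yield
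\[
\max_{l<p}(a_l-a_0)^2\le CD\sum_l\frac1{m_l}\le Ck\lambda^2\kappa^{11}D.
\]
Finally, we sum \eqref{eq:earlier} over $l<p$ with $s=s_0$, and obtain
\[
\sigma_{t_0}\le\sigma_{s_0}\le\int(f_{s_0}-a_0)^2\,d\rho_{s_0}\le Ck\lambda^2\kappa^{11}D+\frac C\lambda.
\]
Since $C\lambda^2\le\kappa$, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:proof}

We return to the random process and assume the hypothesis of (i). Fix a large $n$, and put $n_1=\lfloor n^{0.99}\rfloor$ and $K=k_n\le\log n$. For real $t$, set $V_t=V_{\lfloor t\rfloor}$ and $\varphi_t=\varphi_{\lfloor t\rfloor}$.

Let $A$ be the whole circle or an arc whose endpoints are among the first $n_1$ points. Let $\xi_t^A$ be the counting measure of the lengths of the intervals in $A$ at time $\lfloor t\rfloor$. We omit $A$ when it is the whole circle. Let $(\nu_t)$ be the flow on $[n_1,n]$ that starts from $\xi_{n_1}$ and has the realized rates $\varphi_t$. Let $\nu_t^A$ be the part of it that descends from $\xi_{n_1}^A$.

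\begin{lemma}\label{lem:compare}
Almost surely, the following holds for all large $n$. For all $A$ as above, all $T\in[n_1,n]$, and all $1$-Lipschitz functions $\psi$ with $\psi(0)=0$,
\[
\Big|\int\psi\,d\xi_T^A-\int\psi\,d\nu_T^A\Big|\le n^{-0.3}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:largest}, we may assume that all lengths are at most $\ell=n^{-0.98}$. Define
\[
\Lop_t\psi(x)=\int_0^x\varphi_t(y)\big[\psi(y/2)+\psi(x-y/2)-\psi(x)\big]\,dy
\]
and the signed measure $\Xi_t=\xi_t^A-\xi_{n_1}^A-\int_{n_1}^t\Lop_s^*\xi_s^A\,ds$. At integer times, $\Xi_t((x,\infty))$ is a martingale with increments bounded by $2$. Between integer times it changes by at most $1$. By Azuma's inequality, its maximum modulus over $t\le n$ exceeds $n^{0.6}/2$ with probability at most $Ce^{-cn^{0.2}}$, and it never exceeds $2n$. Integrate over $x$, apply Markov's inequality, and take a union bound over the at most $n^2$ choices of $A$. Almost surely, for large $n$, we get
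\begin{equation}\label{eq:noise}
\sup_{A}\sup_{t\le n}\int_0^\ell\big|\Xi_t((x,\infty))\big|\,dx\le\ell n^{0.6}=n^{-0.38}.
\end{equation}

The rest of the argument is pathwise. By approximation, we may take $\psi\in C^1$. Let $\psi_t$ solve $-\partial_t\psi_t=\Lop_t\psi_t$ with $\psi_T=\psi$. Then $\psi_t(x)$ is the mean sum of $\psi$ over the descendants at time $T$ of an interval of length $x$ at time $t$. In particular $|\psi_t(x)|\le x$. Differentiating in $x$ gives
\[
(\Lop_t\psi_t)'(x)=\varphi_t(x)\big[2\psi_t(x/2)-\psi_t(x)\big]+\int_0^x\varphi_t(y)\big[\psi_t'(x-y/2)-\psi_t'(x)\big]\,dy.
\]
The first term is at most $2K\ell$ in modulus. The second is a Markov generator applied to $\psi_t'$. By the maximum principle, on $[0,\ell]$ we have
\[
|\psi_t'|\le1+2K\ell n\le n^{0.03},\qquad|(\Lop_t\psi_t)'|\le n^{-0.94}.
\]
Integration by parts in time gives
\[
\int\psi\,d\xi_T^A-\int\psi\,d\nu_T^A=\int\psi\,d\Xi_T+\int_{n_1}^T\!\int\Lop_t\psi_t\,d\Xi_t\,dt.
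\]
Both test functions on the right vanish at $0$. By \eqref{eq:noise}, the right-hand side is at most $n^{-0.38}(1+n^{0.06})$ in modulus.
\end{proof}

Taking $\psi(x)=(x-y)_+$, we get $|V_t-U_t|\le n^{-0.3}$. The total rate of cuts in the flow is then at most $1+K^2n^{-0.3}\le2$, so $N_t(0)\le2t$.

\begin{lemma}\label{lem:mix}
Almost surely, $\sigma_{n_1}\to0$ as $n\to\infty$, uniformly over the harmonic functions of the flow $(\nu_t)_{t\in[n_1,n]}$.
\end{lemma}

\begin{proof}
Suppose first that $k_n\to\infty$. The interval $[n_1,n]$ contains at least $c\log n/\log\log n$ disjoint windows $[T,(2K)^6T)$. The number of choices changes in at most $K$ of them, and $K=o(\log n/\log\log n)$. Since $\sigma_t$ is nondecreasing and at most $1$, there is a window on which the number of choices is a constant $k$, and over which $\sigma_t$ increases by at most $C\log\log n/\log n$.

Restrict the flow to $[T,k^6T]$. Multiply lengths by $k^5T$, and divide times and numbers of intervals by $k^5T$. The result is a $k$-flow. Since $k_{n_1}\le k\le K$, Proposition~\ref{prop:poincare} gives
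\[
\sigma_{n_1}\le\sigma_T\le CKe^{360\sqrt{\log K}}\,\frac{\log\log n}{\log n}+\frac C{(\log k_{n_1})^2}.
\]
This tends to zero by the hypothesis on $K=k_n$.

Now suppose that $k_n$ is eventually equal to a constant $k$, on which the constants may depend. Lemma~\ref{lem:largest} and the concavity of $1-V_t$ give
\[
c\min(1,ty)^{k-1}\le\varphi_t(y)\le k.
\]
A cut $(x,y)$ lowers the mean of the tagged length by $y(x-y/2)/x\ge y/2$. Hence $\frac d{dt}\E X_t\le-c(\E X_t)^2+C/t^2$, which implies $\E X_t\le C/t$ for $t\ge2n_1$.

Choose a window $[t,2t]\subset[2n_1,n]$ with $\sigma_{2t}-\sigma_t\le C/\log n$. For $\eta\in(0,1)$, the set $B=[\eta/t,1/(\eta t)]$ carries all but $C\eta$ of the mass of $\rho_t$. Apply Lemma~\ref{lem:tie}(a) to $B$ on this window, where $p$ is bounded below in terms of $\eta$ and $k$. We get $\sigma_{n_1}\le C(\eta)/\log n+C\eta$, and $\eta$ is arbitrary.
\end{proof}

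\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix a rational $\eta\in(0,1)$. A step $m<n$ can create an interval shorter than $\eta/n$ only if $Y_m<2\eta/n$. This has conditional probability at most $1-V_m(2\eta/n)\le2\eta$. So almost surely, for large $n$, at most $7\eta n$ intervals are that short. Let $\#A$ be the number of intervals in $A$ at time $n$, and let $\psi(x)=\min(x,\eta/n)$. Then
\begin{equation}\label{eq:count}
\int\psi\,d\xi_n^A=\eta\,\frac{\#A}n+O(\eta^2).
\end{equation}

Let $f_t$ be the harmonic function with final value $f(x)=\psi(x)/x$. By the Cauchy--Schwarz inequality,
\[
\int\psi\,d\nu_n^A=\int_Af_{n_1}(|I_{n_1}(x)|)\,dx=|A|\int\psi\,d\nu_n+O\big(\sqrt{\sigma_{n_1}}\big).
\]
Now apply Lemmas~\ref{lem:compare} and~\ref{lem:mix}, and use \eqref{eq:count} both for $A$ and for the whole circle. We obtain
\[
\frac{\#A}n=|A|+O(\eta)+o(1),
\]
uniformly in $A$. Since $M_{n_1}\to0$, every arc is approximated from inside and outside by such sets $A$. Letting $\eta\to0$ completes the proof.
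\end{proof}

\end{document}
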